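\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[ADM mass for $C^0$ metrics: a short proof]{A short proof of the existence and invariance of the ADM mass for $C^0$ metrics}
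\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burkhardt-Guim extended the ADM mass to $C^0$-asymptotically flat continuous metrics with nonnegative scalar curvature in the sense of Ricci flow, and proved that it does not depend on the chart. We give a short proof, in all dimensions and for all decay rates $\tau>(n-2)/2$. We write the local mass as the linearized scalar curvature paired with a test function. An integration by parts then controls its distortion under Ricci-DeTurck flow, and a change of variables controls its dependence on the chart. One implication in the original criterion for finiteness of the mass is false. We give a counterexample, prove the other implication, and supply a criterion that is necessary and sufficient.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Lower bounds on scalar curvature survive uniform convergence of metrics. This was discovered by Gromov \cite{Gro14} and reproved by Bamler \cite{Bam16} with Ricci flow. Burkhardt-Guim \cite{BG19}, \cite{BG20} then used the flow to define such bounds for metrics that are only continuous. In \cite{BG24} she showed that the ADM mass also makes sense at this regularity.

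Let $(M^n,g)$ be a smooth Riemannian manifold, let $\Phi:U\to\R^n\setminus\overline{B(0,1)}$ be a chart for one of its ends, and put $h=\Phi_*g-\delta$, where $\delta$ is the Euclidean metric. The ADM mass \cite{ADM61} is
\begin{equation}\label{eq:ADM}
m_{ADM}(g,\Phi)=\lim_{r\to\infty}m(r),\qquad m(r)=c_n\int_{\Sph(r)}(\partial_ih_{ij}-\partial_jh_{ii})\nu^j\,dS.
\end{equation}
Here $\Sph(r)=\{|x|=r\}$, $\nu=x/|x|$, and we keep the normalization $c_n^{-1}=4\pi(n-1)|\Sph(1)|$ of \cite{BG24}. Bartnik \cite{Bar86} (see also \cite{Chr88}) proved that the limit exists and is independent of $\Phi$ if the scalar curvature $R(g)$ is integrable, if
\begin{equation}\label{eq:decay}
|h|=O(|x|^{-\tau})
\end{equation}
for some $\tau>(n-2)/2$, and if $|\nabla^kh|=O(|x|^{-\tau-k})$ for $k=1,2$.

After averaging $m$ over nearby radii with a weight $\psi$, one can integrate by parts and remove all derivatives from $h$. The result is the $C^0$ local mass $M_{C^0}(g,\Phi,\psi,r)$. Our purpose is to give a short proof of the following theorem. Its precise form is Theorem \ref{thm:main}.

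\begin{theorem}[{cf. \cite[Theorem 1.3]{BG24}}]\label{thm:informal}
Let $g$ be a continuous metric on $M$ and $\Phi$ a chart for an end. To each cutoff function $\varphi\geq0$ supported in $(.9,1.1)$ one can associate weights $\varphi^r$, converging smoothly to $\varphi$ as $r\to\infty$, with these properties.
\begin{enumerate}
\item For $C^2$ metrics, $M_{C^0}(g,\Phi,\varphi^r,r)$ tends to $m_{ADM}(g,\Phi)$ whenever the latter exists.
\item Assume \eqref{eq:decay} with $\tau>(n-2)/2$, and assume that the end has nonnegative scalar curvature in the sense of Ricci flow. Then $M_{C^0}(g,\Phi,\varphi^r,r)$ has a limit in $(-\infty,+\infty]$ that depends on neither $\varphi$ nor the choice of such a chart. The limit is finite exactly when the scalar curvature of the Ricci-DeTurck flow satisfies the integrability condition \eqref{eq:sum}.
\end{enumerate}
\end{theorem}

Our condition \eqref{eq:sum} is not the finiteness condition stated in \cite[Theorem 2.9]{BG24}. We prove that the condition stated there is necessary. It is not sufficient: it holds for a smooth scalar-flat metric on $\R^4$ of infinite mass. Every other assertion of \cite[Theorems 2.9 and 2.12]{BG24} is proved here with the original hypotheses and error rates.

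We retain the basic idea of \cite{BG24}, which is to run the flow for time $r^{2-\eta}$ at radius $r$ while a test function solves a backward heat equation. The simplification comes from writing the local mass as a multiple of
\[
\Lambda(h,v)=\int\langle h,L^*v\rangle\,dx,\qquad L^*v=\nabla^2v-(\Delta v)\delta,
\]
where $v$ falls from $1$ to $0$ near $\Sph(r)$ and $L$ is the linearized scalar curvature. There are three steps.
\begin{enumerate}
\item[(a)] The operator $L^*$ commutes with the heat operator. This replaces the radial computations of \cite[Section 4]{BG24}. It also allows nonradial test functions, so one estimate handles changes of radius, weight and center.
\item[(b)] Along the flow, $R$ is a supersolution of $\partial_t-g^{ij}\partial_i\partial_j$, which has no drift term. A polynomial barrier therefore replaces the heat kernel estimates for Ricci flow.
\item[(c)] The tensor $L^*v$ is divergence free, so a change of chart has no effect to first order. John's rigidity estimate bounds the remainder. In \cite{BG24} one instead mollifies the transition map, glues it to an isometry, proves that the glued map is injective, and flows the resulting metric.
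\end{enumerate}
Beyond textbook facts we quote two results, both of which are also quoted in \cite{BG24}: the existence theorem of Koch--Lamm (Theorem \ref{thm:KL}), and the fact that the weak scalar curvature condition is well defined (Remark \ref{rmk:welldefined}). We use nothing proved in \cite{BG24}.

Several of our ingredients have a history. The cancellation in (c) underlies the classical invariance proofs, and Michel \cite{Mic11} formulated it in terms of $L^*$. For Sobolev metrics, masses defined by cutoffs or annular averages are studied in \cite{LL15}, \cite{LM25}, \cite{LeF26}. The rigidity estimate is due to John \cite{Joh61}, and we include a proof following Friesecke--James--M\"uller \cite{FJM02}.

On $\R^3$, for metrics with weakly nonnegative scalar curvature everywhere, Mazurowski--Yao \cite{MY26} use Green's functions to construct an intrinsic nonnegative mass. They identify it with the limit in Theorem \ref{thm:informal} when $\tau>2/3$. Benatti--Fogagnolo \cite{BF26} relate that mass to the isoperimetric mass. In all dimensions, Burkhardt-Guim \cite{BG26} has proved that the limit in Theorem \ref{thm:informal} is nonnegative for small perturbations of Euclidean space.

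\section{Technical Introduction}\label{sec:technical}

Throughout, $n\geq2$ and $A(a,b)=\{x\in\R^n:a<|x|<b\}$. Norms, derivatives and integrals are Euclidean, except that curvature tensors are measured with their own metric. Constants $C$ may depend on the fixed data (dimension, charts, decay constants, cutoffs and exponents), but not on radii, points or times. We write $O(r^{-\infty})$ for a quantity that is $O(r^{-N})$ for every $N$. Numbered references to \cite{BG24} follow its arXiv version, from which the next three definitions are taken.

\begin{definition}\label{def:mass}
Let $g$ be continuous and $h=\Phi_*g-\delta$. For a smooth function $\psi$ on $[.9,1.1]$ with nonzero integral, the \emph{$C^0$ local mass} is
\begin{equation}\label{eq:mass}
\begin{split}
M_{C^0}(g,\Phi,\psi,r)=\frac{c_n}{r\int\psi}\bigg[&\int_{A(.9r,1.1r)}\Big(\frac{(n-2)\psi}{|x|}+\frac{\psi'}{r}\Big)\tr h+\Big(\frac{\psi}{|x|}-\frac{\psi'}{r}\Big)h(\nu,\nu)\,dx\\
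&+\Big(\int_{\Sph(1.1r)}-\int_{\Sph(.9r)}\Big)\psi\,\big(h(\nu,\nu)-\tr h\big)\,dS\bigg],
\end{split}
\end{equation}
where $\psi$ and $\psi'$ are evaluated at $|x|/r$.
\end{definition}

If $g$ is $C^1$, integration by parts turns \eqref{eq:mass} into
\begin{equation}\label{eq:average}
M_{C^0}(g,\Phi,\psi,r)=\int_{.9}^{1.1}\psi(\ell)\,m(\ell r)\,d\ell\Big/\int_{.9}^{1.1}\psi(\ell)\,d\ell .
\end{equation}

A \emph{cutoff function} is a smooth $\varphi\geq0$, not identically zero, with compact support in $(.9,1.1)$. Given $\varphi$ and an exponent $\eta>0$, define $\varphi^r$ by
\begin{equation}\label{eq:weights}
\chi(x)=\int_{|x|}^\infty\varphi(\ell)\,d\ell,\qquad \varphi^r(|x|)=-\partial_\nu\big(e^{r^{-\eta}\Delta}\chi\big)(x).
\end{equation}
This is the function called $\varphi_{r^{-\eta}}(\cdot,0)$ in \cite{BG24}. Since $\chi\in C_c^\infty(\R^n)$, it converges smoothly to $\varphi$. Moreover $\varphi^r\geq0$. Indeed, $\chi$ and the heat kernel are positive superpositions of indicator functions of balls about $0$, and $|B(0,a)\cap B(x,b)|$ is nonincreasing in $|x|$.

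\begin{definition}\label{def:AF}
A smooth chart $\Phi:U\to\R^n\setminus\overline{B(0,1)}$ is \emph{$C^0$-asymptotically flat with decay rate $\tau>0$} if \eqref{eq:decay} holds. The sets $\Phi^{-1}(\{|x|>\rho\})$ form a neighborhood basis of an end. Thus two such charts belong to the \emph{same end} if each of these sets for either chart contains one of these sets for the other.
\end{definition}

\begin{definition}\label{def:weak}
A continuous metric $g$ has \emph{nonnegative scalar curvature in the sense of Ricci flow} on an open set $W$ if there is $\beta\in(0,1/2)$ with the following property. Each point of $W$ has a chart, sending it to some $y\in\R^n$, in which $g$ extends to a continuous metric $g_0$ on $\R^n$ that admits a Ricci-DeTurck flow $g_t$ with $g_t\to g_0$ locally uniformly, with the bounds \eqref{eq:KL}, and with
\begin{equation}\label{eq:weak}
\liminf_{t\searrow0}\ \inf_{B(y,Kt^\beta)}R(g_t)\geq0\qquad\text{for every }K>0.
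\end{equation}
\end{definition}

\begin{remark}\label{rmk:welldefined}
This notion does not depend on the chart or the extension; see \cite[Remark 3.6 and Theorem 3.7]{BG20} and \cite[Section 6.2]{BGthesis}. Precisely, let $\Phi$ be any smooth chart defined on an open subset of $W$, and let $g_0$ be a continuous metric as in Theorem \ref{thm:KL} that equals $\Phi_*g$ on an open set. Then the flow of $g_0$ satisfies \eqref{eq:weak}, for a fixed $\beta\in(0,1/2)$, at every point $y$ of that set. This is the form in which both \cite{BG24} and the present paper use the hypothesis.
\end{remark}

Let $\Phi$ be $C^0$-asymptotically flat. By cutting off $h$ we obtain a continuous metric $g_0$ on $\R^n$ that equals $\Phi_*g$ outside a ball and is as close to $\delta$ as Theorem \ref{thm:KL} requires. We call the Ricci-DeTurck flow $g_t=\delta+h_t$ of any such $g_0$ a \emph{flow of $(g,\Phi)$}.

\begin{theorem}\label{thm:main}
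Let $g$ be a continuous metric on $M$, let $\Phi$ be a $C^0$-asymptotically flat chart with decay rate $\tau$ for an end $E$, and let $\varphi$ be a cutoff function.
\begin{enumerate}
\item If $g$ is $C^2$ and $m_{ADM}(g,\Phi)$ exists in $[-\infty,\infty]$, then $M_{C^0}(g,\Phi,\varphi^r,r)\to m_{ADM}(g,\Phi)$ for every $\eta>0$.
\end{enumerate}
For the remaining statements, assume that $\tau>(n-2)/2$, that $0<\eta<2\tau-n+2$, and that $g$ has nonnegative scalar curvature in the sense of Ricci flow on a neighborhood of $E$. Let $g_t$ be a flow of $(g,\Phi)$.
\begin{enumerate}\setcounter{enumi}{1}
\item The limit $\mathfrak m=\lim_{r\to\infty}M_{C^0}(g,\Phi,\varphi^r,r)$ exists in $(-\infty,+\infty]$. It is independent of $\varphi$, of $\eta$, and of the chart for $E$ with decay rate greater than $(n-2)/2$.
\item $\mathfrak m$ is finite if and only if
\begin{equation}\label{eq:sum}
\sum_{k=1}^\infty S(2^k)<\infty,\qquad\text{where } S(r)=\int_{A(r/2,3r)}R(g_{r^{2-\eta}})\,dx.
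\end{equation}
\item If $\mathfrak m$ is finite, then
\begin{equation}\label{eq:tail}
\lim_{\rho\to\infty}\int_{|x|>.9\rho}\big|R(g_{(.9\rho/1.1)^{2-\eta}})\big|\,dx=0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:criterion}
In \cite[Theorem 2.9]{BG24}, finiteness of $\mathfrak m$ is asserted to be equivalent to the following condition. There are radii $r_k\to\infty$ with $r_{k+1}>1.1r_k/.9$, and extensions $g_0^k$ of $\Phi_*g|_{\{|x|>.7r_k\}}$ to $\R^n$ with Ricci-DeTurck flows $g^k_t$ obeying \eqref{eq:KL}, such that
\begin{equation}\label{eq:old}
\lim_{k\to\infty}\ \sup_{r'>1.1r_k/.9}\ \int_{A(.9r_k,1.1r')}R\big(g^k_{(.9r_k/1.1)^{2-\eta}}\big)\,dx=0.
\end{equation}
Part (4) shows that this condition is necessary: take $g^k_t=g_t$ and any such sequence with $r_1$ large. Proposition \ref{prop:example} shows that it is not sufficient. The proof in \cite[Section 7.2]{BG24} integrates the quadratic terms of $R(g_t)$, at a fixed time, over arbitrarily wide annuli. These terms can have size $|x|^{-2\tau}/t$, which is not integrable if $\tau\leq n/2$.
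\end{remark}

Part (2) is a consequence of the following almost-monotonicity. The case $r'=200r$, $\eta_1=\eta_2=\eta$ is \cite[Theorem 2.12]{BG24}.

\begin{theorem}\label{thm:monotone}
Let $\Phi_1,\Phi_2$ be $C^0$-asymptotically flat charts for the same end, both with decay rate at least $\tau>(n-2)/2$. Suppose that $g$ has nonnegative scalar curvature in the sense of Ricci flow near this end. Let $\varphi_1^r,\varphi_2^r$ be formed from cutoff functions $\varphi_1,\varphi_2$ with exponents $\eta_1,\eta_2\in(0,\eta]$, where
\[
\omega:=2\tau-n+2-\eta>0 .
\]
Then for all large $r$ and all $r'\in[2r,200r]$,
\[
M_{C^0}(g,\Phi_1,\varphi_1^{r'},r')\geq M_{C^0}(g,\Phi_2,\varphi_2^r,r)-Cr^{-\omega}.
\]
\end{theorem}

Section \ref{sec:prelim} collects basic facts. Sections \ref{sec:distortion}, \ref{sec:monotonicity} and \ref{sec:charts} carry out steps (a), (b) and (c) of the introduction, and Section \ref{sec:infinity} deduces the two theorems. Appendix \ref{app:rigidity} proves the rigidity estimate. Appendix \ref{app:example} contains the counterexample, on which nothing else depends.

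\section{Preliminaries}\label{sec:prelim}

\subsection{Ricci-DeTurck flow preliminaries}
The Ricci-DeTurck flow with Euclidean background is
\begin{equation}\label{eq:RDT}
\partial_tg=-2\Ric(g)+\mathcal L_Yg,\qquad Y^k=g^{ij}\Gamma_{ij}^k .
\end{equation}
Koch and Lamm solve it for $h=g-\delta$ in the space $X$ with norm
\[
\|h\|_X=\sup|h|+\sup_{x,\rho}\Big(\rho^{-\frac n2}\|\nabla h\|_{L^2(B(x,\rho)\times(0,\rho^2))}+\rho^{\frac2{n+4}}\|\nabla h\|_{L^{n+4}(B(x,\rho)\times(\rho^2/2,\rho^2))}\Big).
\]

\begin{theorem}[{\cite[Theorem 4.3]{KL12}}]\label{thm:KL}
There is $\bar\eps(n)>0$ such that each metric $g_0=\delta+h_0$ on $\R^n$ with $\|h_0\|_\infty\leq\bar\eps$ is the initial value of a solution $g_t=\delta+h_t$ of \eqref{eq:RDT}, smooth for all $t>0$, with
\begin{equation}\label{eq:KL}
\|h\|_X\leq C\|h_0\|_\infty,\qquad \|\nabla^kh_t\|_\infty\leq C_k\,t^{-k/2}\|h_0\|_\infty\quad(k\geq0).
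\end{equation}
It is the only solution of small $X$-norm, and $h\in X$ depends analytically on $h_0\in L^\infty$.
\end{theorem}

We decrease $\bar\eps(n)$ when needed. Applying the last sentence of the theorem to the translates of $h_0$ shows that bounds on all derivatives of $h_0$ give bounds on all derivatives of $h_t$, uniformly in $t\geq0$. By approximation with such data, $h_t\to h_0$ uniformly as $t\searrow0$ whenever $h_0$ is uniformly continuous. This applies to every flow of $(g,\Phi)$.

Put $P=\partial_t-g^{ij}\partial_i\partial_j$. In coordinates, \eqref{eq:RDT} has the standard form
\begin{equation}\label{eq:Ph}
Ph=g^{-1}*g^{-1}*\nabla h*\nabla h,
\end{equation}
where $*$ denotes contractions. For small $\bar\eps$ we have $\frac34\delta\leq g^{-1}\leq2\delta$, and
\begin{equation}\label{eq:subsuper}
P|h|^2\leq-|\nabla h|^2,\qquad PR=2|\Ric|^2\geq0 .
\end{equation}
The first inequality, which goes back to Simon \cite{Sim02}, follows from $P|h|^2=2\langle h,Ph\rangle-2g^{ij}\langle\partial_ih,\partial_jh\rangle$. The second formula is the usual evolution of scalar curvature, because $\Delta_g+Y^k\partial_k=g^{ij}\partial_i\partial_j$ on functions.

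\subsection{A barrier, and decay along the flow}

\begin{lemma}\label{lemma:barrier}
Let $f$ be continuous on $\overline{B(x,\rho)}\times[s,t]$ and smooth after time $s$. Suppose that $Pf\leq0$ and $|f|\leq K$. Then for each integer $N\geq2$,
\[
f(x,t)\leq\max_{\overline{B(x,\rho)}}f_+(\cdot,s)+C_NK\Big(\frac{t-s}{\rho^2}\Big)^N .
\]
\end{lemma}

\begin{proof}
Let $q(y,t')=|y-x|^2+(4n+8N)(t'-s)$. Since $g^{-1}\leq2\delta$,
\[
g^{ij}\partial_i\partial_jq^N\leq\big(4n+8(N-1)\big)Nq^{N-1}\leq\partial_{t'}q^N .
\]
So $\max f_+(\cdot,s)+K\rho^{-2N}q^N$ is a supersolution. It dominates $f$ on the parabolic boundary, and hence at $(x,t)$.
\end{proof}

The next lemma localizes \eqref{eq:KL}. A maximum principle for $P$ is also used in \cite{BG26} to propagate \eqref{eq:decay}.

\begin{lemma}\label{lemma:decay}
Let $g_t$ be a flow of $(g,\Phi)$, where $\Phi$ has decay rate $\tau$, and let $\sigma>0$. For large $|x|$ and $0<t\leq|x|^{2-\sigma}$,
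\[
|\nabla^kh_t(x)|\leq C|x|^{-\tau}t^{-k/2},\qquad k=0,1,2 .
\]
\end{lemma}

\begin{proof}
For $k=0$, apply Lemma \ref{lemma:barrier} to $|h|^2$ with $s=0$, $\rho=|x|/2$ and $N\sigma\geq2\tau$. Using this with $\sigma/2$ in place of $\sigma$, we get $|h|\leq C|x|^{-\tau}$ on all of $B(x,\sqrt t)\times[t/2,t]$. Rescale this cylinder to unit size, and regard \eqref{eq:Ph} as a linear system $Ph=b*\nabla h$. By \eqref{eq:KL} its coefficients are bounded together with their derivatives. The interior Schauder estimates give the cases $k=1,2$.
\end{proof}

\subsection{The local mass as a pairing}
The linearization of scalar curvature at $\delta$ is $Lh=\partial_i\partial_jh_{ij}-\Delta\tr h$. For $|h|\leq1/2$, the coordinate formula for $R$ gives
\begin{equation}\label{eq:linearize}
|R(\delta+h)-Lh|\leq C\big(|h||\nabla^2h|+|\nabla h|^2\big).
\end{equation}
The formal adjoint $L^*u=\nabla^2u-(\Delta u)\delta$ is a symmetric tensor with $\div L^*u=0$. If $h$ is continuous and $\nabla u$ has compact support in the domain of $h$, we set
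\[
\Lambda(h,u)=\int\langle h,L^*u\rangle\,dx .
\]
This number is unchanged when $h$ and $u$ are pulled back by the same Euclidean isometry.

Let $\psi\in C_c^\infty(.9,1.1)$ have integral $1$, and let $v(x)=\int_{|x|/r}^\infty\psi$. The formula for the Hessian of a radial function gives
\[
rL^*v=\Big(\frac{(n-2)\psi}{|x|}+\frac{\psi'}r\Big)\delta+\Big(\frac\psi{|x|}-\frac{\psi'}r\Big)\nu\otimes\nu .
\]
Comparing with \eqref{eq:mass}, we obtain
\begin{equation}\label{eq:pairing}
M_{C^0}(g,\Phi,\psi,r)=c_n\Lambda(h,v).
\end{equation}

\section{Distortion of the local mass along the flow}\label{sec:distortion}

We use smooth test functions $u_t=u(\cdot,t)$ that depend on a large parameter $r$ and almost solve the backward heat equation, in the sense that
\begin{equation}\label{eq:caloric}
|\nabla^ku|=O(r^{-k}),\qquad |\nabla^k(\partial_t+\Delta)u|=O(r^{-\infty})\qquad\text{for each }k\geq0 .
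\end{equation}
These conditions are preserved by differences and by Euclidean isometries.

\begin{lemma}\label{lemma:test}
Fix a cutoff function $\varphi$ and an exponent $\eta>0$. There are functions $v_r:\R^n\times[0,r^{2-\eta}]\to[0,1]$ satisfying \eqref{eq:caloric}, equal to $1$ for $|x|\leq.9r$ and to $0$ for $|x|\geq1.1r$, such that in each $C^0$-asymptotically flat chart
\begin{equation}\label{eq:masspairing}
M_{C^0}(g,\Phi,\varphi^r,r)=c_n\Lambda\big(h,v_r(\cdot,0)\big)+O(r^{-\infty}).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\int\varphi=1$. Let $\chi$ be as in \eqref{eq:weights}. Choose a radial $\zeta\in C_c^\infty(A(.9,1.1))$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $\supp\nabla\chi$. Set
\[
w_s=\zeta\,e^{s\Delta}\chi+(1-\zeta)\chi,\qquad v_r(x,t)=w_{r^{-\eta}-t/r^2}(x/r).
\]
Then $v_r$ takes the stated values, and
\[
w_s-e^{s\Delta}\chi=-(1-\zeta)\int_0^se^{s'\Delta}\Delta\chi\,ds'.
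\]
The supports of $1-\zeta$ and $\Delta\chi$ are a positive distance apart. By the Gaussian decay of the heat kernel, this difference and its derivatives in $x$ and $s$ are $O(s^N)$ for every $N$. Since $s\leq r^{-\eta}$, this proves \eqref{eq:caloric}. It also shows that the weight $\psi=-\partial_\nu w_{r^{-\eta}}$ differs from $\varphi^r$ by $O(r^{-\infty})$ in $C^1$. As $h$ is bounded near infinity, replacing $\varphi^r$ by $\psi$ changes \eqref{eq:mass} by $O(r^{-\infty})$. Now apply \eqref{eq:pairing}.
\end{proof}

\begin{proposition}\label{prop:distortion}
Let $g_t$ be a flow of $(g,\Phi)$, where $\Phi$ has decay rate $\tau$. Fix $K>1$ and $\sigma>0$. Let $r$ be large and $0<T\leq r^{2-\sigma}$. Suppose that $u$ satisfies \eqref{eq:caloric} on $\R^n\times[0,T]$ and that each $u_t$ is supported in $A(r/K,Kr)$. Then
\begin{equation}\label{eq:key}
\Lambda(h_0,u_0)=\int R(g_T)\,u_T\,dx+O\big(r^{n-2\tau}/T\big).
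\end{equation}
\end{proposition}

\begin{proof}
Write $D=A(r/K,Kr)$ and $D'=A(r/(2K),2Kr)$. Lemma \ref{lemma:decay}, with exponent $\sigma/2$, applies on $D'\times(0,T]$. Choose $\zeta\in C_c^\infty(D')$ with $0\leq\zeta\leq1$, $\zeta=1$ on $D$ and $|\nabla\zeta|\leq C/r$. By \eqref{eq:subsuper},
\[
\frac d{dt}\int\zeta^2|h|^2\leq-\int\zeta^2|\nabla h|^2-\int\partial_i(\zeta^2g^{ij})\,\partial_j|h|^2\leq-\frac12\int\zeta^2|\nabla h|^2+C\int|\nabla\zeta|^2|h|^2,
\]
where we used Young's inequality and the smallness of $|h|$. Since $T\leq r^2$, it follows that
\begin{equation}\label{eq:energy}
\int_0^T\!\!\int_D\big(|\nabla h|^2+r^{-2}|h|^2\big)\leq Cr^{n-2\tau}.
\end{equation}

Because $L^*$ commutes with $\partial_t+\Delta$,
\[
\frac d{dt}\Lambda(h_t,u_t)=\int\big\langle h,L^*(\partial_t+\Delta)u\big\rangle+\int\big\langle(g^{ij}-\delta^{ij})\partial_i\partial_jh+Ph,\,L^*u\big\rangle .
\]
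The first integral is $O(r^{-\infty})$. In the second, use \eqref{eq:Ph} and integrate the term containing $\partial_i\partial_jh$ by parts once. This bounds it by
\[
C\int_D\big(r^{-2}|\nabla h|^2+r^{-3}|h||\nabla h|\big).
\]
Hence \eqref{eq:energy} gives the distortion estimate
\[
\int_0^T\Big|\frac d{dt}\Lambda(h_t,u_t)\Big|\,dt\leq Cr^{n-2-2\tau}\leq Cr^{n-2\tau}/T .
\]
Finally $\Lambda(h_T,u_T)=\int u_T\,Lh_T$, and $|Lh_T-R(g_T)|\leq Cr^{-2\tau}/T$ on $D$ by \eqref{eq:linearize} and Lemma \ref{lemma:decay}.
\end{proof}

\section{Monotonicity of the local mass}\label{sec:monotonicity}

In this section $g$ has nonnegative scalar curvature in the sense of Ricci flow near the end, and $g_t$ is a flow of $(g,\Phi)$. The iteration over dyadic times below is that of \cite{Bam16}, \cite{BG19} and \cite[Lemma 5.1]{BG24}, with Lemma \ref{lemma:barrier} in place of the heat kernel.

\begin{lemma}\label{lemma:scalar}
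Let $\sigma>0$. The negative part of the scalar curvature of $g_t$ satisfies $R_-(x,t)=O(|x|^{-\infty})$, uniformly for $0<t\leq|x|^{2-\sigma}$.
\end{lemma}

\begin{proof}
Put $\rho=|x|\geq1$, $x_0=x$, $t_k=2^{-k}t$ and $\theta_k=t_k/\rho^2\leq2^{-k}\rho^{-\sigma}$. By \eqref{eq:KL}, $|R|\leq C/\theta_k$ at times in $[t_{k+1},t_k]$. Given $x_k$, apply Lemma \ref{lemma:barrier} to $-R$ on $\overline{B(x_k,\rho\theta_k^\beta)}\times[t_{k+1},t_k]$. We obtain a point $x_{k+1}$ with
\[
|x_{k+1}-x_k|\leq\rho\theta_k^\beta,\qquad R_-(x_k,t_k)\leq R_-(x_{k+1},t_{k+1})+C_N\theta_k^{(1-2\beta)N-1}.
\]
The points $x_k$ converge to some $y$, and $|x_k-y|\leq C\rho\theta_k^\beta=C\rho^{1-2\beta}t_k^\beta$. For large $\rho$, the case $k=0$ gives $|y|\geq\rho/2$, so \eqref{eq:weak} holds at $y$ by Remark \ref{rmk:welldefined}. Hence $R_-(x_k,t_k)\to0$. Summing over $k$ gives $R_-(x,t)\leq C_N\rho^{-\sigma((1-2\beta)N-1)}$ for every large $N$.
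\end{proof}

\begin{corollary}\label{cor:positive}
If $u\geq0$ in Proposition \ref{prop:distortion}, then $\Lambda(h_0,u_0)\geq-Cr^{n-2\tau}/T$.
\end{corollary}

\begin{proof}
Lemma \ref{lemma:scalar}, with exponent $\sigma/2$, gives $\int R(g_T)_-\,u_T=O(r^{-\infty})$. Insert this in \eqref{eq:key}.
\end{proof}

\section{Comparing masses in different coordinate charts via rigidity}\label{sec:charts}

The following proposition needs no assumption on the curvature.

\begin{proposition}\label{prop:charts}
Let $\Phi_1,\Phi_2$ be $C^0$-asymptotically flat charts for the same end with decay rate $\tau$. Put $h^{(i)}=(\Phi_i)_*g-\delta$, and let $v=v_r(\cdot,0)$ be as in Lemma \ref{lemma:test}. For large $r$ there is a Euclidean isometry $I$, with $|I(0)|=o(r)$, such that
\[
\Lambda(h^{(2)},v)=\Lambda(h^{(1)},v\circ I^{-1})+O(r^{n-2-2\tau}).
\]
\end{proposition}

\begin{proof}
Let $F=\Phi_1\circ\Phi_2^{-1}$. The charts belong to the same end, so $F$ and $F^{-1}$ are defined outside a ball and tend to infinity at infinity. Since
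\begin{equation}\label{eq:pullback}
\delta+h^{(2)}=dF^{\top}\big(\delta+h^{(1)}\circ F\big)\,dF,
\end{equation}
the operator norms of $dF$ and $d(F^{-1})$ tend to $1$. Integration along rays gives $\limsup|F(x)|/|x|\leq1$, and likewise for $F^{-1}$. So both ratios tend to $1$, and then \eqref{eq:pullback} gives $|dF^\top dF-\delta|=O(|x|^{-\tau})$.

Now replace $F(x)$, $h^{(i)}(x)$, $v(x)$ by $F(rx)/r$, $h^{(i)}(rx)$, $v(rx)$. This divides $\Lambda$ by $r^{n-2}$. With $\eps=r^{-\tau}$, we must therefore obtain $I(0)\to0$ and an error $O(\eps^2)$. Let $\Omega=A(1/2,2)$. Lemma \ref{lemma:rigidity} gives an isometry $I$ with $\|F-I\|_{W^{1,2}(\Omega)}\leq C\eps$. By the symmetry of $\Omega$,
\[
|\Omega|\,|I(0)|^2=\int_\Omega\big(|I(x)|^2-|x|^2\big)=\int_\Omega\big(|F(x)|^2-|x|^2\big)+O(\eps)\xrightarrow[r\to\infty]{}0 .
\]
Replacing $F$ and $h^{(1)}$ by $I^{-1}\circ F$ and $I^*h^{(1)}$ reduces us to the case $I=\id$. For large $r$ we then have
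\[
F=\id+\xi,\qquad\|\xi\|_{W^{1,2}(\Omega)}\leq C\eps,\qquad F(\Omega)\supset\overline{A(.9,1.1)},
\]
while $|d\xi|\leq C$ and $|h^{(1)}\circ F|\leq C\eps$ on $\Omega$.

Put $Z=L^*v$, which is supported in $\overline{A(.9,1.1)}$ and bounded in $C^1$. By \eqref{eq:pullback},
\[
h^{(2)}=h^{(1)}\circ F+d\xi+d\xi^\top+O\big(|d\xi|^2+\eps|d\xi|\big).
\]
Since $\div Z=0$, we have $\int\langle d\xi+d\xi^\top,Z\rangle=0$. Thus
\[
\Lambda(h^{(2)},v)=\int_\Omega\langle h^{(1)}\circ F,Z\rangle+O(\eps^2).
\]
On the other hand, a change of variables gives
\[
\Lambda(h^{(1)},v)=\int_\Omega\langle h^{(1)}\circ F,Z\circ F\rangle\,|\det dF| .
\]
The last two integrands differ by at most $C\eps(|\xi|+|d\xi|)$, whose integral is $O(\eps^2)$.
\end{proof}

\section{The $C^0$ mass at infinity}\label{sec:infinity}

\subsection{Existence and invariance of the limit}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
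Let $v^1_{r'}$ and $v^2_r$ be given by Lemma \ref{lemma:test} for $(\varphi_1,\eta_1)$ and $(\varphi_2,\eta_2)$, and let $I$ be given by Proposition \ref{prop:charts} for $v_r^2$. Put $T=\min\{r^{2-\eta},(r')^{2-\eta}\}$, which is comparable to $r^{2-\eta}$, and
\[
u(x,t)=v^1_{r'}(x,t)-v^2_r(I^{-1}x,t),\qquad0\leq t\leq T .
\]
For large $r$, the subtracted function equals $1$ on $B(0,.8r)$ and vanishes outside $B(0,1.2r)$. The first function equals $1$ on $B(0,1.8r)$ and vanishes outside $B(0,220r)$. So $u$ is nonnegative, is supported in $A(r/300,300r)$, and satisfies \eqref{eq:caloric}. By \eqref{eq:masspairing} and Proposition \ref{prop:charts},
\[
M_{C^0}(g,\Phi_1,\varphi_1^{r'},r')-M_{C^0}(g,\Phi_2,\varphi_2^r,r)=c_n\Lambda(h^{(1)},u_0)+O(r^{n-2-2\tau}).
\]
By Corollary \ref{cor:positive}, applied to a flow of $(g,\Phi_1)$, the right side is at least $-Cr^{-\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
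Part (1) follows from \eqref{eq:average}, since $\varphi^r\geq0$.

For (2), abbreviate $M(r)=M_{C^0}(g,\Phi,\varphi^r,r)$. Given $r'\geq2r$, apply Theorem \ref{thm:monotone} to consecutive terms of a chain $r,2r,\dots,2^jr,r'$ whose last ratio lies in $[2,4)$. The errors form a geometric series, so $M(r')\geq M(r)-Cr^{-\omega}$. Hence
\[
\liminf_{r'\to\infty}M(r')\geq M(r)-Cr^{-\omega}>-\infty
\]
for all large $r$. Taking the upper limit in $r$ shows that $\mathfrak m$ exists in $(-\infty,+\infty]$.

Letting $r\to\infty$ in Theorem \ref{thm:monotone} and exchanging the indices shows that the two limits there agree. With $\Phi_1=\Phi_2$, this gives independence of $\varphi$ and $\eta$. For two different charts, we may then take $\eta$ small enough for both.
\end{proof}

\subsection{Finiteness conditions}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3)]
Fix $0<\sigma<\min\{\eta,2\}$. Let $v_r$ be given by Lemma \ref{lemma:test} with exponent $\sigma$, and put $a(r)=\Lambda(h_0,v_r(\cdot,0))$. By part (2), $c_na(r)\to\mathfrak m$. The test functions $u^-=v_{2r}-v_r$ and $u^+=v_{4r}-v_{r/4}$ satisfy
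\[
0\leq u^-\leq\mathbf 1_{A(r/2,3r)}\leq u^+\leq\mathbf 1_{A(r/5,5r)} .
\]
Let $\omega=2\tau-n+2-\eta$. For $r^{2-\eta}\leq T\leq(r/4)^{2-\sigma}$, Proposition \ref{prop:distortion} gives
\begin{equation}\label{eq:increments}
\begin{split}
\int R(g_T)\,u_T^-&=a(2r)-a(r)+O(r^{-\omega}),\\
\int R(g_T)\,u_T^+&=a(4r)-a(r/4)+O(r^{-\omega}).
\end{split}
\end{equation}
Take $T=r^{2-\eta}$. By Lemma \ref{lemma:scalar}, $S(r)_-=O(r^{-\infty})$ and
\[
a(2r)-a(r)-Cr^{-\omega}\leq S(r)\leq a(4r)-a(r/4)+Cr^{-\omega}.
\]
On summing over $r=2^k$, both bounds telescope. This proves (3).
\end{proof}

For part (4) we must transport the upper bound to earlier times. We do this by differentiating the integral of $R$ against a backward test function, a device also used for distributional scalar curvature in \cite{JSZ23}, \cite{LLS26}.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (4)]
Let $\rho$ be large, $s=(.9\rho/1.1)^{2-\eta}$ and $r\geq\rho$. Put $T=\max\{s,r^{2-\eta}\}$. If $\eta<2$ then $1\leq s\leq T=r^{2-\eta}$, and if $\eta\geq2$ then $T=s\leq1$. In both cases \eqref{eq:increments} applies and $T/s\leq r^2$.

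Write $u=u^+$, $\eps=r^{-\tau}$ and $f=R(g_t)+\eps^2r^{-2}$. On $A(r/5,5r)\times[s,T]$ we have $0\leq f\leq C\eps/t$, by Lemmas \ref{lemma:scalar} and \ref{lemma:decay}. Since $u\geq0$ and $|\nabla^2u|\leq Cr^{-2}$, Taylor's formula gives $|\nabla u|^2\leq Cr^{-2}u$. So \eqref{eq:caloric} and Lemma \ref{lemma:decay} give
\[
\big|\partial_tu+\partial_i\partial_j(g^{ij}u)\big|\leq C\eps\Big(\frac1{r^2}+\frac{|\nabla u|}{\sqrt t}+\frac ut\Big)\leq C\eps\Big(\frac1{r^2}+\frac ut\Big).
\]
As $Pf\geq0$, the nonnegative function $J(t)=\int fu\,dx$ satisfies
\[
J'\geq\int f\,\big(\partial_tu+\partial_i\partial_j(g^{ij}u)\big)\geq-\frac{C\eps}t\big(J+\eps r^{n-2}\big).
\]
Thus $t^{C\eps}(J+\eps r^{n-2})$ is nondecreasing. Since $(T/s)^{C\eps}=1+O(\eps\log r)$, we obtain $J(s)\leq2J(T)+C\eps^2r^{n-2}\log r$. With \eqref{eq:increments}, this yields
\[
\int_{A(r/2,3r)}|R(g_s)|\leq2\big(a(4r)-a(r/4)\big)+Cr^{-\omega}.
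\]
Sum over $r=2^j\rho$, $j\geq0$. The integral in \eqref{eq:tail} is then at most
\[
2\sum_{i=-2}^1\big(\mathfrak m/c_n-a(2^i\rho)\big)+C\rho^{-\omega},
\]
which tends to $0$.
\end{proof}

\appendix

\section{A bilipschitz map is $W^{1,2}$-close to a Euclidean isometry}\label{app:rigidity}

The following lemma is a special case of the rigidity theorems in \cite{Joh61} and \cite[Theorem 3.1]{FJM02}. We need only an interior estimate, which the harmonic replacement argument of \cite{FJM02} gives quickly.

\begin{lemma}\label{lemma:rigidity}
Let $\Omega=A(1/2,2)$ and $\Omega'=A(1/3,3)$. Let $F:\overline{\Omega'}\to\R^n$ be smooth with $|dF^\top dF-\delta|\leq\eps$, where $\eps$ is small depending on $n$. Then $\|F-I\|_{W^{1,2}(\Omega)}\leq C(n)\eps$ for some Euclidean isometry $I$.
\end{lemma}

\begin{proof}
After a reflection, $\det dF>0$, and so $|dF-\cof dF|\leq C\eps$. Write $F=w+z$, with $w$ harmonic and $z=0$ on $\partial\Omega'$. The rows of the cofactor matrix $\cof dF$ are divergence free. Hence
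\[
\int_{\Omega'}|dz|^2=\int_{\Omega'}\langle dF-\cof dF,dz\rangle,
\]
and therefore $\|z\|_{W^{1,2}(\Omega')}\leq C\eps$. It follows that $G=dw^\top dw-\delta$ has $\|G\|_{L^1(\Omega')}\leq C\eps$. Also
\[
\Delta G_{ij}=2\sum_k\partial_k\partial_iw\cdot\partial_k\partial_jw .
\]
Integrating the trace against a cutoff shows that $\int|\nabla^2w|^2\leq C\eps$ on each compact subset of $\Omega'$. Since $|\nabla^2w|^2$ is subharmonic, the same bound holds pointwise, so $|\Delta G|\leq C\eps$ on compact subsets. Interior estimates for Poisson's equation now give $|G|+|\nabla G|\leq C\eps$ on $\Omega$. Thus $dw$ is within $C\eps$ of an orthogonal matrix at each point of $\Omega$, and the identity
\[
2\,\partial_i\partial_jw\cdot\partial_kw=\partial_iG_{jk}+\partial_jG_{ik}-\partial_kG_{ij}
\]
gives $|\nabla^2w|\leq C\eps$ there. As $\Omega$ is a fixed connected annulus, $w$ is within $C\eps$ of an isometry in $C^1(\Omega)$.
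\end{proof}

\section{A scalar-flat metric of infinite mass}\label{app:example}

\begin{proposition}\label{prop:example}
There is a smooth scalar-flat metric $g$ on $\R^4$ that satisfies the hypotheses of Theorem \ref{thm:main}(2) with $\tau=5/4$, has $\mathfrak m=+\infty$, and satisfies the condition of Remark \ref{rmk:criterion} for every $\eta\in(0,1/2)$.
\end{proposition}

The mass will be carried by widely separated shells. At the time used in \eqref{eq:old}, the flow has barely changed the shells beyond $r_k$, so they have produced almost no scalar curvature.

\begin{proof}
\emph{The metric.} We use the Berger sphere ansatz of Bizo\'n--Chmaj--Schmidt \cite{BCS05}. Let $\rho=|x|$, let $\alpha_1,\alpha_2,\alpha_3$ be a left-invariant orthonormal coframe of the unit $3$-sphere, and set
\[
g=V^{-1}d\rho^2+\rho^2\big(e^{2b}(\alpha_1^2+\alpha_2^2)+e^{-4b}\alpha_3^2\big),\qquad V=1-\mu/\rho^2,
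\]
for functions $b(\rho)$ and $\mu(\rho)$. The coordinate spheres have scalar curvature $R_\Sigma=\rho^{-2}(8e^{-2b}-2e^{-8b})$, mean curvature $H=3\sqrt V/\rho$, and second fundamental form with $|\mathrm{II}|^2=V(3\rho^{-2}+6b'^2)$. Since $R=R_\Sigma-2\sqrt VH'-H^2-|\mathrm{II}|^2$, the equation $R=0$ is
\begin{equation}\label{eq:ode}
\mu'=2\rho(\rho^2-\mu)b'^2+\tfrac23\rho\,p(b),\qquad p(b)=3-4e^{-2b}+e^{-8b}.
\end{equation}
Note that $0\leq p(b)\leq Cb^2$ for $|b|\leq1$.

Fix a nonzero $\psi\in C_c^\infty(0,1)$ and a large $\rho_1$. Put $r_k=4\rho_k$, $\rho_{k+1}=r_k^2$, and
\[
b(\rho)=\sum_{j\geq1}\rho_j^{-5/4}\,\psi\Big(\frac{\rho-\rho_j}{\sqrt{\rho_j}}\Big).
\]
Let $\mu$ solve the linear equation \eqref{eq:ode} with $\mu(0)=0$. Then $\mu\geq0$, and $\mu$ is constant between the shells $\rho_j\leq\rho\leq\rho_j+\sqrt{\rho_j}$. Over each shell, $\int\rho^3b'^2\,d\rho$ lies between two fixed positive constants and $\int\rho\,p(b)\,d\rho\leq C$. Hence $\mu\leq Cj$ for $\rho\leq\rho_{j+1}$. For large $\rho_1$ this gives $V\geq1/2$ and $|g-\delta|\leq\min\{\bar\eps,C\rho^{-5/4}\}$. It follows that $\mu'\geq\rho^3b'^2$, so $\mu\to\infty$.

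In the variable $(\rho-\rho_j)/\sqrt{\rho_j}$, the coefficients of \eqref{eq:ode} on the $j$th shell have all derivatives bounded independently of $j$. So $|\mu^{(l)}|\leq C_l\,j\rho_j^{-l/2}$ there, and $h=g-\delta$ satisfies
\begin{equation}\label{eq:examplebounds}
|\nabla^lh|\leq C_l\,\rho_j^{-5/4-l/2}\ \text{ on the $j$th shell},\qquad|\nabla^lh|\leq C_l\,\mu\rho^{-2-l}\ \text{ off the shells}.
\end{equation}
In particular the flow of $g$ is smooth up to $t=0$, and \eqref{eq:weak} holds everywhere because $R(g)=0$.

\emph{The mass.} On $A(r_k/2,2r_k)$ we have $h=(V^{-1}-1)\,\nu\otimes\nu$ with $\mu$ constant. There \eqref{eq:ADM} gives $m(\rho)=6\pi^2c_4\,\mu/V$. By \eqref{eq:average}, $M_{C^0}(g,\id,\varphi^{r_k},r_k)\to\infty$, so $\mathfrak m=+\infty$.

\emph{The flows.} Let $\zeta:\R^4\to[0,1]$ be smooth, with $\zeta=0$ on $B(0,.6)$ and $\zeta=1$ outside $B(0,.7)$. Let $g^k_t$ be the flow of $g_0^k=\delta+\zeta(x/r_k)h$ given by Theorem \ref{thm:KL}. Consider the rescaled flow with coefficients $\hat g_t(x)=g^k_{r_k^2t}(r_kx)$. Only the shells with $j>k$ remain in $g_0^k$, and for these $\sqrt{\rho_j}\geq r_k$. By \eqref{eq:examplebounds}, all derivatives of $\hat g_0$, and hence of $\hat g_t$, are bounded independently of $k$.

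Let $f=|R|+|\Rm|^2$, computed for $\hat g_t$. We claim that $\int f\,dx\leq Ckr_k^{-2}$ at $t=0$. On $B(0,.7)$ we have $f\leq Ckr_k^{-2}$ by \eqref{eq:examplebounds}. Outside this ball $R=0$, and $\int|\Rm|^2$ is scale invariant in dimension four, so we may compute it for $g$. The shells contribute at most $C\sum_{j>k}\rho_j^{-9/2}\rho_j^{7/2}\leq Cr_k^{-2}$. Off the shells $|\Rm|\leq C\mu\rho^{-4}\leq C\rho^{-3}$, which contributes at most $Cr_k^{-2}$. This proves the claim.

The standard curvature evolution equations give $P|\Rm|^2\leq C|\Rm|^3\leq Cf$ and, in the sense of distributions, $P|R|\leq2|\Ric|^2\leq Cf$. The coefficients of $P$ have bounded derivatives. Integrating by parts, we find that for a smooth weight $w\geq0$ the time derivatives of $\int fw$ and $\int|R|w$ are both at most
\[
C\int f\,\big(w+|\nabla w|+|\nabla^2w|\big).
\]
First take $w=e^{-\lambda\sqrt{1+|x|^2}}$, apply Gronwall's inequality, and let $\lambda\searrow0$. This gives $\int f\leq Ckr_k^{-2}$ for $t\leq1$. Now that $f$ is known to be integrable, we may take a weight with $w=0$ on $B(0,.8)$ and $w=1$ outside $B(0,.9)$. Then $\int|R|w$ vanishes at $t=0$, so
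\[
\int_{|x|>.9}|R(\hat g_t)|\,dx\leq Ctkr_k^{-2}\qquad(t\leq1).
\]
Choose $t=r_k^{-2}(.9r_k/1.1)^{2-\eta}\leq r_k^{-\eta}$. Undoing the rescaling multiplies the integral by $r_k^2$, and so
\[
\int_{|x|>.9r_k}\big|R\big(g^k_{(.9r_k/1.1)^{2-\eta}}\big)\big|\,dx\leq Ckr_k^{-\eta}\xrightarrow[k\to\infty]{}0 .
\]
This implies \eqref{eq:old}.
\end{proof}

\end{document}
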